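\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\KK{\mathbb K}
\newcommand\g{\mathfrak g}
\newcommand\uu{\mathfrak u}
\newcommand\J{\mathfrak J}
\newcommand\LL{\mathfrak L}
\newcommand\GC{\mathcal G}
\newcommand\UC{\mathcal U}
\newcommand\RC{\mathcal R}
\newcommand\TC{\mathcal T}
\newcommand\OC{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
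\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\newcommand\id{\mathrm{id}}

\title{\bf Invariant connections and finite order automorphisms of affine Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a simple Lie algebra over $\R$ or $\C$. Heintze and Gro{\ss} classified the automorphisms of finite order of the twisted loop algebras and affine Kac-Moody algebras of $\g$ by finite dimensional invariants, for smooth as well as for algebraic loops. We give a short proof that covers both kinds of automorphisms, linear or conjugate linear, at once. By averaging, an automorphism of finite order preserves a connection on the circle, and parallel transport makes its coefficients constant. Constant automorphisms with equal invariants are conjugated by means of a geodesic in a compact group. For algebraic loops the connection comes from Birkhoff's factorization of Laurent polynomial matrices. Neither Levstein's theorem nor any structure theory of Kac-Moody algebras is used.

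\medskip
\noindent key words: loop algebras, Kac-Moody algebras, finite order automorphisms, connections, real forms
\end{abstract}

\section{Introduction}

This paper gives a short proof of the classification of finite order automorphisms of affine Kac-Moody algebras in the form due to Heintze and Gro{\ss} \cite{HG}. In the algebraic category, where the loops are trigonometric polynomials, involutions and real forms were studied by Levstein \cite{Lev} and classified by Rousseau and his collaborators (\cite{B3R}, \cite{BMR}). Heintze and Gro{\ss} treated smooth loops as well, and described the conjugacy classes of any finite order in both categories by the same data.

To state their result, let $\g$ be a simple Lie algebra over $\F=\R$ or $\C$ and $\sigma\in\Aut\g$. Let $\GC$ be the algebra $L(\g,\sigma)$ of loops $u:\R\to\g$ with $u(t+2\pi)=\sigma u(t)$, or its extension $\hat L(\g,\sigma)=L(\g,\sigma)\oplus\F c\oplus\F d$. An automorphism of $\GC$ is of kind $i=1$ or $i=2$ according as it preserves or reverses the orientation of the circle. The classification (Theorem~\ref{main} below) is a bijection
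\[
\Aut^q_i\GC/\Aut_1\GC\longrightarrow\J_i^q(\g,\sigma)
\]
from the conjugacy classes of automorphisms of order $q$ and kind $i$ onto a set of invariants. These are classes of triples $(p,\varrho,\beta)$ with $0\le p<q$ and commuting $\varrho,\beta\in\Aut\g$ if $i=1$, and classes of pairs $\varphi_\pm\in\Aut\g$ with $\varphi_+^2=\varphi_-^2$ if $i=2$. There is a companion statement for conjugate linear automorphisms, which classifies the real forms.

The proof in \cite{HG} solves the conjugacy problem four times, once for each kind in each category. Its algebraic half rests on Levstein's theorem that an automorphism of finite order preserves a Cartan subalgebra of the Kac-Moody algebra, on the conjugacy of these subalgebras \cite{PK}, and on Rousseau's versions of both results for compact forms.

Our proof has two steps. The first regards the operators $\frac d{dt}+\ad x$ as connections on the circle. They form an affine space, so an automorphism of finite order fixes one of them, and in a parallel frame it has constant coefficients (Chapter~4). It is then just a homomorphism to $\Aut\g$ from a group $\Pi$ that acts on the line by isometries. The second step compares two such homomorphisms (Chapter~3). Equality of their invariants says that there is a $\Pi$-equivariant curve in $\Aut\g$. We push this curve into a maximal compact subgroup and shorten it to a geodesic. The result is a product of exponentials, so it serves in both categories. The passage to the compact subgroup also yields the results on real forms (Chapter~5).

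In the algebraic category the invariant connection must in addition have algebraic parallel transport. We construct such a connection in Chapter~6, using only finite dimensional Lie theory, Puiseux series and Birkhoff's matrix factorization. The argument also covers noncompact real forms $\g$ of complex simple Lie algebras, which the algebraic classification in \cite{HG} leaves out. We do not repeat the tables in \cite{HG} that enumerate $\J_i^2(\g,\sigma)$ for each $\g$.

The invariants and the notion of quasiconjugacy are taken from \cite{HG}. There the constant form is a consequence of the smooth classification; Heintze \cite{Hei} mentions, without details, that it can be proved directly. Several of our tools are also borrowed. The description of $d+x$ by a connection and its holonomy is classical (\cite{Fre}, \cite[4.3]{PS}). Chapter~2 uses the centroid as in \cite{Lec} and \cite{ABP}. Lemma~\ref{straight} is a uniform version of the arguments with polar decompositions and hyperpolar actions in \cite[7.5, 8.19]{HG}, cf.~\cite{HPTT}. Closest in spirit to Chapter~6 is the study of torsors over the punctured line in \cite{Pia} and \cite{CGP}, and Lemma~\ref{lattice} is the elementary case of the Bruhat-Tits fixed point theorem in which the group preserves an apartment. No results of these papers are assumed.

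\section{Isomorphisms of loop algebras and affine Kac-Moody algebras}

Let $\g$ be a finite dimensional simple Lie algebra over $\F$ with Killing form $(\,,)_0$. Put $G:=\Aut\g$ and let $A$ be the automorphism group of the underlying real Lie algebra. Thus $A=G$ if $\F=\R$, while for $\F=\C$ it consists of the linear and the conjugate linear automorphisms. Isomorphisms may be conjugate linear throughout, and no continuity is assumed. The symbols $\Aut$ and $\overline{\Aut}$ refer to linear and conjugate linear ones, respectively. We write $G^\varrho$ for the centralizer of $\varrho$ in $G$ and $(G^\varrho)_0$ for its identity component.

In the smooth category, \emph{admissible} means $C^\infty$. In the algebraic category a curve in a vector space is \emph{admissible} if its coordinates are linear combinations of functions $t^ke^{\nu t}$ with $\nu\in\C$ and integers $k\ge 0$. In this category we assume $\g\otimes\C$ to be simple if $\F=\R$, as is the case for compact $\g$. The inverse of an admissible curve in $A$ is admissible, being its adjoint for the real Killing form. Let
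\[
L=L(\g,\sigma):=\{u:\R\to\g\text{ admissible}\mid u(t+2\pi)=\sigma u(t)\}\qquad(\sigma\in G)
\]
with the pointwise bracket $[\,,]_0$. A periodic exponential polynomial is a trigonometric polynomial, so for $\sigma$ of finite order the algebraic category gives the usual algebra $L_{\rm alg}(\g,\sigma)$. Allowing all $\sigma$ saves us from keeping the order finite in intermediate steps.

$L$ is a module over the ring $\RC$ of admissible $2\pi$-periodic functions $\R\to\F$. There are finitely many $u_j,v_j\in L$ with
\begin{equation}\label{frame}
w=\sum\nolimits_j(w,v_j(t))_0\,u_j(t)\qquad\text{for all $w\in\g$ and all $t$.}
\end{equation}
Indeed, if $\F=\C$, write $\sigma=e^{2\pi B}$ with $B\in\End\g$, apply $e^{tB}$ to a basis to get the $u_j(t)$, and let the $v_j(t)$ be the dual basis. If $\F=\R$, do this in $\g\otimes\C$ and take the real part of \eqref{frame}. In the complex algebraic case loops are entire functions and \eqref{frame} holds for complex $t$ too. In particular all evaluation maps $L\to\g$ are onto.

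\begin{proposition}\label{standard}
The isomorphisms $\varphi:L(\g,\sigma)\to L(\g,\tilde\sigma)$ are the maps
\begin{equation}\label{form}
\varphi u(t)=\varphi_t\,u(\lambda(t)),
\end{equation}
where $\varphi_t$ is an admissible curve in $A$ and, for some $\epsilon=\pm1$,
\[
\lambda(t+2\pi)=\lambda(t)+2\pi\epsilon,\qquad\varphi_{t+2\pi}=\tilde\sigma\varphi_t\sigma^{-\epsilon}.
\]
Here $\lambda$ is a diffeomorphism of $\R$ in the smooth category, and $\lambda(t)=\epsilon t+t_0$ with $t_0\in\F$ in the algebraic category. The pair $(\lambda,\varphi_t)$ is unique up to the changes $(\lambda-2\pi k,\varphi_t\sigma^k)$, $k\in\Z$.
\end{proposition}

\begin{proof}
Such maps are clearly isomorphisms. Conversely, given $\varphi$, fix $t\in\R$ and put $E(u):=\varphi u(t)$. Since $E$ is onto and $[E(fu),Ev]=[Eu,E(fv)]$ for $f\in\RC$, the kernel of $E$ is an $\RC$-submodule. So $\RC$ acts on $\g\cong L/\ker E$ by real endomorphisms commuting with $\ad\g$. All such endomorphisms form a field, the centroid, which is $\R$ if $\g\otimes_\R\C$ is simple and $\C$ otherwise. Hence the annihilator $\mathfrak m\subset\RC$ of $L/\ker E$ is a maximal ideal.

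It is the ideal of a point $\lambda(t)$. In the smooth category it would otherwise contain an invertible function $\sum|f_k|^2$, by compactness of the circle. In the algebraic category either $\RC=\C[e^{\pm it}]$ and $\lambda(t)\in\C$, or $\RC=\R[\cos t,\sin t]$, $\RC/\mathfrak m=\R$ and $\lambda(t)\in\R$. If $u(\lambda(t))=0$, then $u=\sum(u,v_j)_0u_j\in\mathfrak mL\subset\ker E$. This gives \eqref{form} with some $\varphi_t\in A$.

Now $\varphi(fu)=(\varphi_*f)\,\varphi u$, where $\varphi_*f$ is $f\circ\lambda$, or its complex conjugate if $\varphi$ is conjugate linear. So $\varphi_*f$ multiplies $L(\g,\tilde\sigma)$ into itself. The frames \eqref{frame} of that algebra satisfy $\sum(\tilde u_j,\tilde v_j)_0=\dim\g$, whence $\varphi_*f\in\RC$. The same applies to $\varphi^{-1}$, so $\varphi_*$ is an automorphism of $\RC$. Therefore $e^{it}\mapsto e^{i\lambda(t)}$ is a diffeomorphism of the circle in the smooth category, and $e^{i\lambda(t)}$ is a nonzero multiple of $e^{\pm it}$ in the algebraic one. Each $\lambda(t)$ is determined modulo $2\pi$, so we can choose $\lambda$ as stated. By \eqref{frame}, $\varphi_tw$ is a combination of the $\varphi u_j(t)$ with admissible coefficients. Periodicity and uniqueness follow since evaluation is onto.
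\end{proof}

We say that $\varphi$ is of the \emph{first kind} if $\epsilon=1$, of the \emph{second kind} if $\epsilon=-1$, and \emph{affine} if $\lambda'\equiv\epsilon$. A subscript on $\Aut$ gives the kind and a superscript the order. Automorphisms $\varphi$ of $L(\g,\sigma)$ and $\tilde\varphi$ of $L(\g,\tilde\sigma)$ will be called \emph{quasiconjugate} if $\tilde\varphi=\psi\varphi\psi^{-1}$ for a linear isomorphism $\psi$ of the first kind.

\begin{lemma}\label{base}
Let $\varphi$ be an automorphism of $L$ with $\varphi^q=\id$. After conjugation by an element of $\Aut_1L$, which is affine if $\varphi$ is, we have
\begin{equation}\label{normal}
\lambda(t)=t+2\pi p/q\ \text{ with }p\in\{0,\dots,q-1\},\qquad\text{or}\qquad\lambda(t)=-t\ \text{ and $q$ is even.}
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi$ is not affine, average a Riemannian metric on the circle and reparametrize proportionally to arc length. In the complex algebraic case $\varphi_*e^{it}=\kappa e^{\pm it}$, and $t_0$ is real if $|\kappa|=1$. For the plus sign $|\kappa|^q=1$. For the minus sign, conjugation by $u(t)\mapsto u(t+iy)$ multiplies $\kappa$ by $e^{2y}$. So in all cases we reach $\lambda(t)=\epsilon t+t_0$ with $t_0\in\R$. If $\epsilon=1$ then $qt_0\in2\pi\Z$. If $\epsilon=-1$ then $q$ is even, and conjugation by a real translation removes $t_0$.
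\end{proof}

The affine Kac-Moody algebra is $\hat L=\hat L(\g,\sigma):=L\oplus\F c\oplus\F d$, with $c$ central and
\[
[d,u]=u',\qquad[u,v]=[u,v]_0+(u',v)c,\qquad\text{where }(u,v):=\frac1{2\pi}\int_0^{2\pi}(u,v)_0\,dt.
\]
Write $\partial:=d/dt$. The Casimir identity $u=\sum[u_j,[v_j,u]_0]_0$ and the formula $[fu,v]-[u,fv]=(f'u,v)c$ show that the derived algebra of $\hat L$ is $L\oplus\F c$. The quotient $\hat L/\F c$ acts faithfully on $L$ by the operators $\kappa\partial+\ad y$ with $\kappa\in\F$, $y\in L$, so the center is $\F c$. Hence an automorphism $\hat\varphi$ of $\hat L$ induces an automorphism $\varphi$ of $L$, from which it inherits its kind.

\begin{proposition}\label{hat}
The induced automorphisms are exactly the affine ones. The map $\hat\varphi\mapsto\varphi$ preserves finite orders. It gives a bijection from the $\Aut_1\hat L$-conjugacy classes of finite order automorphisms of $\hat L$ onto the classes of affine finite order automorphisms of $L$ under the affine elements of $\Aut_1L$.
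\end{proposition}

\begin{proof}
Derivations of $\g$ are inner, so $-\varphi_t'\varphi_t^{-1}=\ad x(t)$ for some $x\in L$. Differentiating \eqref{form} gives
\begin{equation}\label{gauge}
\lambda'\cdot\varphi\,\partial\,\varphi^{-1}=\partial+\ad x.
\end{equation}
If $\varphi$ is induced, $\varphi\partial\varphi^{-1}$ is the operator $\kappa\partial+\ad y$ by which $\hat\varphi d$ acts, so $\lambda'$ is constant. If $\varphi$ is affine, it preserves $(\,,)$, up to complex conjugation in the conjugate linear case, and $(\varphi u)'=\epsilon\varphi(u')-[x,\varphi u]_0$. Substituting this into the brackets shows that
\[
\hat\varphi c:=\epsilon c,\qquad\hat\varphi d:=\epsilon(d+x),\qquad\hat\varphi u:=\varphi u-(x,\varphi u)c
\]
is an automorphism. (The same formulas extend any affine isomorphism.)

If $\varphi=\id$, then $\hat\varphi$ is the identity modulo $c$ by faithfulness, so it fixes all brackets. The kernel $Z$ of $\hat\varphi\mapsto\varphi$ thus consists of the maps that fix $L\oplus\F c$ and send $d$ to $d+\nu c$, $\nu\in\F$. Since $Z$ is a $\Q$-vector space, $H^1(C,Z)=H^2(C,Z)=0$ for every finite group $C$ acting on it. So a finite group of affine automorphisms lifts isomorphically, and the lift is unique up to conjugation by $Z$.
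\end{proof}

\section{Constant automorphisms and their invariants}

Fix $q$ and $\lambda$ as in \eqref{normal}. According to the kind, let
\[
\Pi:=\langle a,s\mid as=sa,\ a^qs^p=1\rangle\qquad\text{or}\qquad\Pi:=\langle a,s\mid asa^{-1}=s^{-1},\ a^q=1\rangle.
\]
This group acts on $\R$ by $at:=\lambda^{-1}(t)$ and $st:=t+2\pi$, and $\langle s\rangle$ is normal of index $q$. Let $\epsilon_\gamma=\pm1$ be the derivative of $\gamma\in\Pi$, and let $\Pi_0$ be the kernel of the action. The following generators are adapted to the action.

\emph{First kind.} Let $r:=\gcd(p,q)$, $p=rp'$, $q=rq'$ and $lp'+mq'=1$ with $0\le l<q'$. Put $a_0:=a^{q'}s^{p'}$ and $b:=a^{-l}s^m$, so that $a=a_0^mb^{-p'}$ and $s=a_0^lb^{q'}$. Then $\Pi=\langle a_0\rangle\times\langle b\rangle\cong\Z_r\times\Z$ and $\Pi_0=\langle a_0\rangle$, and $b$ translates by $2\pi/q'$.

\emph{Second kind.} Put $a_+:=a$ and $a_-:=as^{-1}$, so that $s=a_-^{-1}a_+$. The relations become $a_+^2=a_-^2$ and $a_+^q=1$. We have $\Pi_0=\langle a^2\rangle$, and $a_+,a_-$ act as the reflections in $0$ and $\pi$.

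By a \emph{representation} we mean a homomorphism $h:\Pi\to A$ with $h(s)\in G$. It defines the \emph{constant automorphism}
\[
\varphi^hu(t):=h(a)\,u(\lambda(t))\qquad\text{of }L(\g,h(s)).
\]
Its $q'$-th power, resp.\ its square, acts pointwise by $h(a_0)$, resp.\ $h(a^2)$. So its order divides $q$, with equality exactly if $h$ is injective on $\Pi_0$.

\begin{definition}\label{inv}
For the first kind, the \emph{invariant} of $h$ is the class of $(p,\varrho,\beta):=(p,h(a_0),h(b))$ under the relation
\[
(p,\varrho,\beta)\sim(p,\,g\varrho g^{-1},\,g\delta\beta g^{-1})\qquad(g\in G,\ \delta\in(G^\varrho)_0).
\]
For the second kind it is the class of $(\varphi_+,\varphi_-):=(h(a_+),h(a_-))$ under the relation generated by the interchange of the two entries and
\begin{equation}\label{pairs}
(\varphi_+,\varphi_-)\sim(g_+\varphi_+g_+^{-1},\,g_-\varphi_-g_-^{-1})\qquad(g_\pm\in G,\ g_+^{-1}g_-\in(G^{\varphi_+^2})_0).
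\end{equation}
Write $\tilde\sigma\approx\sigma$ if both lie in $G$ and are conjugate in $\pi_0G=G/\Int\g$. With all automorphisms taken from $G$, put
\begin{align*}
\J_1^q(\g,\sigma)&:=\{[p,\varrho,\beta]\mid 0\le p<q,\ \varrho\beta=\beta\varrho,\ \ord\varrho=r,\ \varrho^l\beta^{q'}\approx\sigma\},\\
\J_2^q(\g,\sigma)&:=\{[\varphi_+,\varphi_-]\mid\varphi_+^2=\varphi_-^2,\ \ord(\varphi_+^2)=q/2,\ \varphi_-^{-1}\varphi_+\approx\sigma\}.
\end{align*}
For $\F=\C$ define $\bar\J_i^q(\g,\sigma)$ by the same formulas, with automorphisms from $A$ such that $\varrho^m\beta^{-p'}$, resp.\ $\varphi_+$, is conjugate linear.
\end{definition}

These are the sets of \cite{HG}, where $\varrho$ is normalized to lie in a list of representatives. By the presentations of $\Pi$, they consist of the invariants of those $h$ for which $\varphi^h$ has order $q$ and $h(s)\approx\sigma$.

\begin{definition}
A \emph{link} from $h$ to $\tilde h$ is a continuous, piecewise smooth curve $\psi:\R\to A$ with
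\[
\psi_{\gamma t}=\tilde h(\gamma)\,\psi_t\,h(\gamma)^{-1}\qquad(\gamma\in\Pi,\ t\in\R).
\]
\end{definition}

Links can be multiplied and inverted pointwise. An admissible link in $G$ gives an affine isomorphism $u(t)\mapsto\psi_tu(t)$ that quasiconjugates $\varphi^h$ to $\varphi^{\tilde h}$.

We use two classical facts (\cite[Ch.~4, \S3]{GOV}, \cite[Ch.~IX, \S7]{Hel}). Let $\g=\mathfrak k+\mathfrak p$ be a Cartan decomposition of the real Lie algebra $\g$, and let $K\subset A$ be the compact group that preserves it.
\begin{enumerate}
\item[(A)] The map $K\times\mathfrak p\to A$, $(k,Y)\mapsto ke^{\ad Y}$, is a diffeomorphism, and every compact subgroup of $A$ is conjugate under $\Int\g$ to a subgroup of $K$. If $\F=\C$, then $\uu:=\mathfrak k$ is a compact real form and $K=\Aut\uu\times\{\id,\omega\}$, where $\omega$ is the conjugation with respect to $\uu$.
\item[(B)] (Real Jordan decomposition.) Each element of $A$ is uniquely a product of commuting factors $\sigma_e\,e^{\ad Y}$, $Y\in\g$, such that $\sigma_e$ lies in a compact subgroup and $\ad Y$ has only real eigenvalues.
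\end{enumerate}

\begin{lemma}\label{straight}\
\begin{enumerate}
\item[(i)] Every representation has an admissible link in $G$ to one with values in $K$.
\item[(ii)] Linked representations with values in $K$ have an admissible link in $K\cap G$.
\item[(iii)] Any two linked representations have an admissible link in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $h(s)=\sigma_ee^{-2\pi\ad X}$ as in (B). From $\gamma s\gamma^{-1}=s^{\epsilon_\gamma}$ and uniqueness we get $h(\gamma)X=\epsilon_\gamma X$. Hence
\[
h'(\gamma):=e^{(\gamma t)\ad X}\,h(\gamma)\,e^{-t\ad X}
\]
does not depend on $t$. So $h'$ is a representation, and $e^{t\ad X}$ is a link from $h$ to $h'$. As $h'(s)=\sigma_e$ and $\langle s\rangle$ has finite index, $h'(\Pi)$ is relatively compact. Conjugate it into $K$ by (A).

(ii) Give $K$ a biinvariant metric. Then $\Pi$ acts isometrically on $K$ by $k\mapsto\tilde h(\gamma)kh(\gamma)^{-1}$. If $k_te^{\ad Y_t}$ is a link, the curve $k_t$ is equivariant by the uniqueness in (A). Among all equivariant curves $\R\to K$ that are locally of class $H^1$, choose one of least energy on $[0,2\pi]$. It exists by the Arzel\`a-Ascoli theorem and the lower semicontinuity of the energy.

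This curve is a geodesic. Indeed, let $I$ be a sufficiently small interval centered at a given point. Any two of its images $\gamma I$ are equal or disjoint. On each $\gamma I$ replace the curve by the unique shortest geodesic with the same end points. The new curve is equivariant by uniqueness, and has smaller energy unless nothing was changed. So we have a link $ke^{t\ad X}$ with $k\in K$ and $X\in\mathfrak k$, and this is admissible. If $k\notin G$, multiply by $\omega$, which is central in $K$.

(iii) follows from (i) and (ii).
\end{proof}

For the second kind and $k\in\Z$, define $h_k$ by $h_k(a):=h(as^k)$ and $h_k(s):=h(s)$. Then $\varphi^{h_k}$ is the conjugate of $\varphi^h$ by $u(t)\mapsto u(t-k\pi)$. For the first kind put $h_k:=h$.

\begin{proposition}\label{constant}
Let $h$ and $\tilde h$ be representations belonging to $(q,\lambda)$ and $(q,\tilde\lambda)$. The following are equivalent.
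\begin{enumerate}
\item[(a)] $\varphi^h$ and $\varphi^{\tilde h}$ are quasiconjugate.
\item[(b)] $\lambda=\tilde\lambda$, and some $h_k$ is linked to $\tilde h$.
\item[(c)] $h$ and $\tilde h$ have the same invariant.
\end{enumerate}
The isomorphism in (a) can then be chosen affine.
\end{proposition}

\begin{proof}
Lemma~\ref{straight}\,(iii) shows that (b) implies (a), with an affine isomorphism.

Assume (a), say $\psi\varphi^h=\varphi^{\tilde h}\psi$ with $\psi u(t)=\psi_tu(\mu(t))$. Then the kinds agree, and $\psi_{t+2\pi}=\tilde h(s)\psi_th(s)^{-1}$. Put $\nu:=\operatorname{Re}\mu$, which is $\mu$ except in the complex algebraic case. The uniqueness in Proposition~\ref{standard} gives $k\in\Z$ with
\[
\lambda\circ\nu=\nu\circ\tilde\lambda+2\pi k,\qquad\psi_t\,h(as^k)=\tilde h(a)\,\psi_{\tilde\lambda(t)}.
\]
For the first kind, average the first equation over $[0,2\pi]$. Since $\nu(t)-t$ is periodic, we get $p/q=\tilde p/q+k$, so $p=\tilde p$ and $k=0$. For either kind, the second equation now says that $\psi_t$ is a link from $h_k$ to $\tilde h$. This is (b).

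To compare (b) and (c) we may take links in $G$, by Lemma~\ref{straight}\,(iii), and restrict them to a fundamental interval. For the first kind, a link amounts to an element $g=\psi_0$ with $g\varrho g^{-1}=\tilde\varrho$ and a path $[0,2\pi/q']\to gG^\varrho$ from $g$ to $\tilde\beta g\beta^{-1}$. These exist exactly if the triples are equivalent. For the second kind, a link amounts to elements $g_+=\psi_0$ and $g_-=\psi_\pi$ with $g_\pm\varphi_\pm g_\pm^{-1}=\tilde\varphi_\pm$ and a path $[0,\pi]\to g_+G^{\varphi_+^2}$ between them. This is relation \eqref{pairs}. Finally, the pair of $h_{-1}$ is $(\varphi_-,\varphi_-\varphi_+\varphi_-^{-1})$. So up to a constant link, changing $k$ by one interchanges $\varphi_+$ and $\varphi_-$.
\end{proof}

The case $q=1$ reads as follows.

\begin{corollary}\label{twist}
There is a linear isomorphism $L(\g,\sigma)\to L(\g,\tilde\sigma)$ of the first kind if and only if $\sigma\approx\tilde\sigma$. It can be chosen affine.\qed
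\end{corollary}

\section{Automorphisms of finite order}

From now on $\sigma$ is assumed to have finite order in the algebraic category. Let $\varphi$ be an automorphism of $L=L(\g,\sigma)$ with $\varphi^q=\id$ and $\lambda$ as in \eqref{normal}. On the space of \emph{all} admissible curves $u:\R\to\g$ put
\[
(au)(t):=\varphi_tu(\lambda(t)),\qquad(su)(t):=\sigma u(t-2\pi).
\]
Then $L$ is the fixed space of $s$, and $a$ restricts to $\varphi$. Each relator of $\Pi$ acts by an operator $u(t)\mapsto g_tu(t)$ that is the identity on $L$, and so is the identity. We obtain an action of $\Pi$ of the form
\[
(\gamma u)(t)=g_\gamma(t)\,u(\gamma^{-1}t),\qquad g_\gamma(t)\in A.
\]

A \emph{connection} is an operator $D=\partial+\ad x$ with $x:\R\to\g$ admissible. Its \emph{parallel transport} is the curve $\psi_t$ in $\Int\g$ with $\psi_t'=-\ad x(t)\,\psi_t$ and $\psi_0=\id$. By the computation \eqref{gauge}, $\Pi$ acts on the real affine space of connections through the affine maps $D\mapsto\epsilon_\gamma\gamma D\gamma^{-1}$.

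\begin{proposition}\label{connection}
There is a $\Pi$-invariant connection with admissible parallel transport.
\end{proposition}

\begin{proof}
In the smooth category take the barycenter of the orbit of $\partial$, which is finite because $s$ fixes $\partial$. The algebraic category is treated in Chapter~6.
\end{proof}

\begin{corollary}\label{normalform}
Every automorphism $\varphi$ of $L$ with $\varphi^q=\id$ is quasiconjugate to a constant automorphism $\varphi^h$ belonging to $q$. The isomorphism can be chosen affine if $\varphi$ is affine.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{base}, take $D$ from Proposition~\ref{connection}, and let $\psi$ be multiplication by its parallel transport. Then $\psi^{-1}D\psi=\partial$. So $\psi^{-1}\gamma\psi$ commutes with $\partial$ up to sign, and maps constant curves to constant curves. It is therefore of the form $u(t)\mapsto h(\gamma)u(\gamma^{-1}t)$ for a representation $h$. Taking $\gamma=s$ and $\gamma=a$, we see that $\psi^{-1}$ maps $L$ onto $L(\g,h(s))$ and carries $\varphi$ to $\varphi^h$.
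\end{proof}

If $\varphi$ has order $q$, define its \emph{invariant} to be that of $h$. By Proposition~\ref{constant} this does not depend on the choice of $h$. It is the invariant of \cite{HG}, since the two agree on constant automorphisms and are unchanged by quasiconjugation. The invariant of $\hat\varphi$ is that of the induced $\varphi$.

\begin{theorem}[Heintze-Gro{\ss}]\label{main}
Let $\GC=L(\g,\sigma)$ or $\hat L(\g,\sigma)$, in the smooth or the algebraic category. For $i\in\{1,2\}$ and $q\ge1$, the invariant induces a bijection
\[
\Aut_i^q\GC/\Aut_1\GC\to\J_i^q(\g,\sigma),
\]
and for $\F=\C$ also a bijection $\overline{\Aut}{}_i^q\,\GC/\Aut_1\GC\to\bar\J_i^q(\g,\sigma)$.
\end{theorem}

\begin{proof}
Let $\GC=L$. The invariant lies in the stated set, because $h(s)\approx\sigma$ by Corollary~\ref{twist}. By Corollary~\ref{normalform} and Proposition~\ref{constant}, two automorphisms have the same invariant exactly if they are conjugate under $\Aut_1L$. Each element of the stated set is the invariant of some $\varphi^h$ of order $q$ with $h(s)\approx\sigma$, and Corollary~\ref{twist} transports $\varphi^h$ to an affine automorphism of $L$. This proves the theorem for $L$.

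When the given automorphisms are affine, all isomorphisms used here can be chosen affine. So Proposition~\ref{hat} gives the theorem for $\hat L$.
\end{proof}

\begin{remark}\label{reverse}
The classes under the full group $\Aut\GC$ can be read off as well. An isomorphism of the second kind is the reversal $u(t)\mapsto u(-t)$ followed by one of the first kind, so it suffices to conjugate $\varphi^h$ by the reversal. The result is a constant automorphism $\varphi^{\tilde h}$ with $\tilde h(s)=h(s)^{-1}$.

For $i=2$ its pair is $(\varphi_+,\varphi_+\varphi_-\varphi_+^{-1})$, which is linked to the old one by a constant. So $\Aut_1\GC$ may be replaced by $\Aut\GC$ in this case. For $i=1$ and $p=0$ the new invariant is $[0,\varrho,\beta^{-1}]$. For $p>0$ we have $\tilde p=q-p$, $\tilde h(a)=h(as)$, $\tilde l=q'-l$ and $\tilde m=p'+l+m-q'$, and the new invariant is $[q-p,\varrho,\beta^{-1}\varrho^{-1}]$. (The formula before \cite[4.8]{HG} has $\beta^{-1}\varrho$ here, which makes no difference for involutions.)
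\end{remark}

\section{Real forms}

Let $\F=\C$, and let $\uu$ and $\omega$ be as in (A). Then $\pi_0G=\pi_0\Aut\uu$ is the symmetry group $1$, $\Z_2$ or $S_3$ of the Dynkin diagram. By Corollary~\ref{twist} we may take $\sigma$ to be a diagram automorphism that preserves $\uu$. Let $\UC:=L(\uu,\sigma)$, resp.\ $\hat L(\uu,\sigma)$, and let $\Omega$ be the conjugation of $\GC$ with respect to $\UC$. Since $\sigma\approx\sigma^{-1}$, Corollary~\ref{twist} and the reversal provide an automorphism of $\UC$ of the second kind.

A \emph{compact real form} of $\GC$ is the image of some $L(\uu,\tilde\sigma)$, resp.\ $\hat L(\uu,\tilde\sigma)$, under a linear isomorphism of its complexification onto $\GC$. In that situation $\tilde\sigma\approx\sigma$. So by Corollary~\ref{twist}, applied to $\uu$, all compact real forms are conjugate to $\UC$.

\begin{theorem}\label{compact}
The extensions $\Phi\mapsto\Phi_\C$ and $\Phi\mapsto\Phi_\C\Omega$ induce bijections from the $\Aut_1\UC$-classes of finite order automorphisms of $\UC$ onto the $\Aut_1\GC$-classes of linear, resp.\ conjugate linear, finite order automorphisms of $\GC$. The same holds for the classes under $\Aut\UC$ and $\Aut\GC$.
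\end{theorem}

\begin{proof}
The second statement follows from the first, as $\UC$ has an automorphism of the second kind. By Theorem~\ref{main} it suffices to treat loop algebras. Let $q$ be an even multiple of the orders involved. For $h:\Pi\to\Aut\uu$, the two extensions of $\varphi^h$ are the constant automorphisms given by $h$ itself and by $a\mapsto\omega h(a)$, $s\mapsto h(s)$. Every representation with values in $K$ arises in one of these ways. So surjectivity follows from Corollary~\ref{normalform}, Lemma~\ref{straight}\,(i) and Corollary~\ref{twist}.

For injectivity we may start from constant automorphisms $\varphi^h$ and $\varphi^{\tilde h}$ over $\uu$. If their extensions are quasiconjugate, Proposition~\ref{constant} and Lemma~\ref{straight}\,(ii) give a link in $K\cap G=\Aut\uu$ between the extensions of some $h_k$ and of $\tilde h$. It commutes with $\omega$, so it links $h_k$ to $\tilde h$.
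\end{proof}

A \emph{Cartan decomposition} of a real form $\GC^*$ of $\GC$ is a splitting $\GC^*=(\GC^*\cap\UC')\oplus(\GC^*\cap i\,\UC')$ with $\UC'$ a compact real form. It amounts to a compact real form $\UC'$ that is invariant under the conjugation $\Theta$ with respect to $\GC^*$.

\begin{corollary}
The conjugacy classes of noncompact real forms of $\GC$ correspond bijectively to those of the involutions of $\UC$. Each real form has a Cartan decomposition, and any two are conjugate by an automorphism of that real form.
\end{corollary}

\begin{proof}
By Theorem~\ref{compact}, $\Theta$ is conjugate to $\Phi_\C\Omega$ for some $\Phi$ with $\Phi^2=\id$, unique up to conjugacy. This gives the bijection, and also existence, since $\Phi_\C\Omega$ preserves $\UC$. Suppose that $\Theta$ preserves $\Psi_1\UC$ and $\Psi_2\UC$, where $\Psi_j\in\Aut\GC$. Then $\Psi_j^{-1}\Theta\Psi_j=(\Phi_j)_\C\Omega$, and $\Phi_2=\chi\Phi_1\chi^{-1}$ for some $\chi\in\Aut\UC$. So $\Psi_2\chi_\C\Psi_1^{-1}$ commutes with $\Theta$ and maps $\Psi_1\UC$ to $\Psi_2\UC$.
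\end{proof}

\begin{remark}
If $q=2$ and $\g$ is compact or complex, then $\Aut_1\GC$ may be replaced by $\Aut\GC$ in Theorem~\ref{main} also for $i=1$. Indeed, by Remark~\ref{reverse} the reversal only inverts $\beta$. For compact $\g$ and $\varrho^2=\id$ the group $\pi_0(G^\varrho)$ is $1$, $\Z_2$, $\Z_2\times\Z_2$, $S_3$, $S_4$ or dihedral of order $8$ \cite[p.~156]{Loo}, so each of its elements is conjugate to its inverse. The complex case, linear or conjugate linear, follows by Theorem~\ref{compact}. This is the argument of \cite[4.10]{HG}, and as there it applies to compact or complex $\g$.
\end{remark}

\section{The algebraic case}

It remains to prove Proposition~\ref{connection} in the algebraic category. The barycenter of the orbit of $\partial$ will not do, since it may have irregular singularities at $e^{it}=0,\infty$. We average instead among the connections that preserve an invariant lattice at $e^{it}=0$. Besides Chevalley bases \cite[\S25]{Hum} we use three classical facts.
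\begin{enumerate}
\item[(C)] An automorphism of finite order of a finite dimensional real semisimple Lie algebra fixes a regular semisimple element \cite[\S4]{BM}.
\item[(D)] The field $\KK:=\bigcup_N\C((z^{1/N}))$ of formal Puiseux series is algebraically closed \cite[Ch.~IV, \S2]{Ser}.
\item[(E)] (Birkhoff.) Each matrix in $GL_n(\C[\zeta,\zeta^{-1}])$ is a product $P_+\Delta P_-$, where $P_+\in GL_n(\C[\zeta])$, $P_-\in GL_n(\C[\zeta^{-1}])$, and $\Delta$ is diagonal with powers of $\zeta$ as entries. See \cite{HM} for a short elementary proof.
\end{enumerate}

In this chapter we regard $\g$ as a \emph{real} Lie algebra, of dimension $n$. Let $\TC$ be the ring of real valued trigonometric polynomials $\sum c_\nu e^{i\nu t}$ with rational frequencies $\nu$, and put $M:=\g\otimes_\R\TC$. Since $\sigma$ has finite order, the loops in $L$ and the curve $\varphi_t$ have period $2\pi\ord\sigma$. So $M$ contains $L$ and is $\Pi$-invariant.

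Embed $\TC$ in $\KK$ by $e^{i\nu t}\mapsto z^\nu$, and extend $\partial$ to $\KK$ as $iz\,d/dz$. Let $v(f)\in\Q$ be the lowest exponent of $f\in\KK^*$, and let $\OC$ be the ring of series without negative exponents. The substitutions $t\mapsto t+t_0$ and $t\mapsto-t$ act on the coefficients of a function in $\TC$ by
\[
c_\nu\mapsto e^{i\nu t_0}c_\nu\qquad\text{and}\qquad c_\nu\mapsto c_{-\nu}=\overline{c_\nu}.
\]
The rules $c_\nu\mapsto e^{i\nu t_0}c_\nu$ and $c_\nu\mapsto\overline{c_\nu}$ extend this action of the isometries of $\R$ to the field $\KK$. They preserve $v$ and commute, resp.\ anticommute, with $\partial$. Hence $\Pi$ acts by semilinear automorphisms on the semisimple Lie algebra
\[
\LL:=M\otimes_\TC\KK=\g\otimes_\R\KK
\]
over $\KK$. Each element of $\LL$ is fixed by a positive power of $s$.

\begin{lemma}\label{lattice}
$\LL$ has a basis with integer structure constants whose $\OC$-span $\Lambda$ is $\Pi$-invariant.
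\end{lemma}

\begin{proof}
Take a real $t_0\notin\pi\Z$. Its stabilizer is the finite cyclic group $\Pi_0$. By (C) there is a regular $w\in\g$ fixed by all $g_\gamma(t_0)$ with $\gamma\in\Pi_0$. Choose $u\in L$ with $u(t_0)=w$. After multiplying by a function in $\RC$, we may assume that $u$ vanishes on $\Pi t_0\setminus(t_0+2\pi\Z)$. Then $y:=\sum_{\gamma\in\Pi/\langle s\rangle}\gamma u$ is fixed by $\Pi$, and $y(t_0)=|\Pi_0|\,w$. Regularity is the nonvanishing of a polynomial, so $y$ is regular in $\LL$. Its centralizer is a $\Pi$-invariant Cartan subalgebra.

By (D) this subalgebra is split, and belongs to a Chevalley basis with root vectors $E_\alpha$ and coroots $H_\alpha$. Each $\gamma$ permutes the root spaces by an automorphism $\alpha\mapsto\gamma\alpha$ of the root system. Thus $\gamma H_\alpha=H_{\gamma\alpha}$ and $\gamma E_\alpha=f_{\gamma,\alpha}E_{\gamma\alpha}$ with $f_{\gamma,\alpha}\in\KK^*$. Put $v_\gamma(\alpha):=v(f_{\gamma,\alpha})$. Apply $\gamma$ to $[E_\alpha,E_{-\alpha}]=H_\alpha$ and, when $\alpha+\beta$ is a root, to $[E_\alpha,E_\beta]=N_{\alpha\beta}E_{\alpha+\beta}$. As the $N_{\alpha\beta}$ are nonzero integers, we find that $v_\gamma$ is odd and additive. Moreover
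\[
v_{\delta\gamma}(\alpha)=v_\gamma(\alpha)+v_\delta(\gamma\alpha).
\]
Let $s^N$, $N\ge1$, fix all $E_\alpha$, and let $\mu(\alpha)\in\Q$ be the mean of $v_\delta(\alpha)$ over $\delta\in\Pi/\langle s^N\rangle$. Then $\mu$ is odd and additive, so the vectors $z^{-\mu(\alpha)}E_\alpha$ and the simple coroots form another Chevalley basis. Averaging the displayed equation gives $\mu(\alpha)=v_\gamma(\alpha)+\mu(\gamma\alpha)$. So $\Pi$ permutes the new root vectors up to units of $\OC$.
\end{proof}

\begin{lemma}\label{regular}
There is $x\in M$ such that $\partial+\ad x$ maps $\Lambda$ into itself.
\end{lemma}

\begin{proof}
Identify $\LL$ with $\KK^n$ by a basis of $\g$. The basis of $\Lambda$ forms a matrix over $\C((\zeta))$ for some $\zeta=z^{1/N}$. Column operations over $\C[[\zeta]]$ make it triangular, with powers of $\zeta$ on the diagonal and Laurent polynomials above. So $\Lambda=P\OC^n$ with $P\in GL_n(\C[\zeta,\zeta^{-1}])$.

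Let a bar denote complex conjugation of Laurent polynomials as functions of $t\in\R$, so that $\bar\zeta=\zeta^{-1}$. Write $P^{-1}\bar P=P_+\Delta P_-$ by (E) and put $Q:=PP_+$. Then $\bar Q\Delta^{-1}=P\bar P_-^{-1}$, and $P_+,\bar P_-\in GL_n(\OC)$. Hence
\[
\Lambda=Q\,\OC^n=\bar Q\,\Delta^{-1}\OC^n.
\]
Since $\partial$ preserves $\OC^n$ and $\Delta^{-1}\OC^n$, the operators $Q\partial Q^{-1}$ and $\bar Q\partial\bar Q^{-1}$ preserve $\Lambda$. So does their mean $\partial+B$, where $B:=-\operatorname{Re}(Q'Q^{-1})$ has entries in $\TC$.

Let $\pr:\End_\KK\LL\to\ad\LL$ be the orthogonal projection for the trace form. In any basis of $\LL$, its coefficients are rational expressions in the structure constants. Using the basis of $\g$, we get $\pr B=\ad x$ with $x\in M$. Using the basis of $\Lambda$, we see that $\pr$ preserves $\End_\OC\Lambda$. Let $\partial_0$ differentiate the coordinates in the latter basis. It preserves $\Lambda$ and is a derivation of the bracket. So $\partial_0-\partial$ is a $\KK$-linear derivation and lies in $\ad\LL$. Therefore
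\[
\partial+\ad x=\partial_0+\pr(\partial+B-\partial_0),
\]
and both summands preserve $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{connection} in the algebraic category]
The connections $\partial+\ad x$ with $x\in M$ that preserve $\Lambda$ form a real affine space. It is nonempty by Lemma~\ref{regular} and $\Pi$-invariant by Lemma~\ref{lattice}. Its orbits are finite, since each $x$ is fixed by a power of $s$. Let $D=\partial+\ad x$ be the barycenter of an orbit.

Choose positive integers $N$ and $k$ such that $x$ has period $2\pi N$ and $\g\subset z^{-k}\Lambda$. Let $V$ be the space of all $u\in M\cap z^{-k}\Lambda$ of period $2\pi N$. It contains the constant curves, and $DV\subset V$. The frequencies occurring in $V$ lie in $\frac1N\Z$ and are bounded below. As the curves are real, they are bounded above too. So $V$ is finite dimensional.

For $w\in\g$ put $u_\tau:=e^{-\tau D}w\in V$. Then $t\mapsto u_t(t)$ is an exponential polynomial with value $w$ at $0$, and
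\[
\frac d{dt}\,u_t(t)=-(Du_t)(t)+(\partial u_t)(t)=-[x(t),u_t(t)].
\]
Thus $\psi_tw=u_t(t)$, and the parallel transport of $D$ is admissible.
\end{proof}

\begin{thebibliography}{HPTT}
\small
\bibitem[ABP]{ABP} B. Allison, S. Berman, A. Pianzola, Covering algebras II: Isomorphism of loop algebras, J. reine angew. Math. 571 (2004), 39--71.
\bibitem[B$_3$R]{B3R} V. Back-Valente, N. Bardy-Panse, H. Ben Messaoud, G. Rousseau, Formes presque-d\'eploy\'ees des alg\`ebres de Kac-Moody: classification et racines relatives, J. Algebra 171 (1995), 43--96.
\bibitem[BMR]{BMR} H. Ben Messaoud, G. Rousseau, Classification des formes r\'eelles presque compactes des alg\`ebres de Kac-Moody affines, J. Algebra 267 (2003), 443--513.
\bibitem[BM]{BM} A. Borel, G. D. Mostow, On semi-simple automorphisms of Lie algebras, Ann. of Math. 61 (1955), 389--405.
\bibitem[CGP]{CGP} V. Chernousov, P. Gille, A. Pianzola, Torsors over the punctured affine line, Amer. J. Math. 134 (2012), 1541--1583.
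\bibitem[Fre]{Fre} I. B. Frenkel, Orbital theory for affine Lie algebras, Invent. Math. 77 (1984), 301--352.
\bibitem[GOV]{GOV} V. V. Gorbatsevich, A. L. Onishchik, E. B. Vinberg, Lie Groups and Lie Algebras III, Springer, 1994.
\bibitem[HM]{HM} M. Hazewinkel, C. F. Martin, A short elementary proof of Grothendieck's theorem on algebraic vectorbundles over the projective line, J. Pure Appl. Algebra 25 (1982), 207--211.
\bibitem[Hei]{Hei} E. Heintze, Real forms and finite order automorphisms of affine Kac-Moody algebras -- an outline of a new approach, arXiv:0712.2320.
\bibitem[HG]{HG} E. Heintze, C. Gro{\ss}, Finite order automorphisms and real forms of affine Kac-Moody algebras in the smooth and algebraic category, Mem. Amer. Math. Soc. 219 (2012). Numbers refer to arXiv:0903.5431.
\bibitem[HPTT]{HPTT} E. Heintze, R. S. Palais, C.-L. Terng, G. Thorbergsson, Hyperpolar actions on symmetric spaces, in: Geometry, Topology and Physics for Raoul Bott, International Press, 1995, 214--245.
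\bibitem[Hel]{Hel} S. Helgason, Differential Geometry, Lie Groups, and Symmetric Spaces, Academic Press, 1978.
\bibitem[Hum]{Hum} J. E. Humphreys, Introduction to Lie Algebras and Representation Theory, Springer, 1972.
\bibitem[Lec]{Lec} P. Lecomte, Sur l'alg\`ebre de Lie des sections d'un fibr\'e en alg\`ebres de Lie, Ann. Inst. Fourier 30 (1980), 35--50.
\bibitem[Lev]{Lev} F. Levstein, A classification of involutive automorphisms of an affine Kac-Moody Lie algebra, J. Algebra 114 (1988), 489--518.
\bibitem[Loo]{Loo} O. Loos, Symmetric Spaces II, Benjamin, 1969.
\bibitem[PK]{PK} D. H. Peterson, V. G. Kac, Infinite flag varieties and conjugacy theorems, Proc. Nat. Acad. Sci. USA 80 (1983), 1778--1782.
\bibitem[Pia]{Pia} A. Pianzola, Affine Kac-Moody Lie algebras as torsors over the punctured line, Indag. Math. 13 (2002), 249--257.
\bibitem[PS]{PS} A. Pressley, G. Segal, Loop Groups, Oxford University Press, 1986.
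\bibitem[Ser]{Ser} J.-P. Serre, Local Fields, Springer, 1979.
\end{thebibliography}

\end{document}
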